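\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}
\newtheorem*{CorIntro}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}
\newtheorem*{remIntro}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\MM}{\mathcal{MM}}
\newcommand{\MTM}{\mathsf{MTM}}
\newcommand{\hsing}{H_{\mathrm{sing}}}
\newcommand{\hdR}{H_{\mathrm{dR}}}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\tpi}{2\pi\mathrm{i}}
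\newcommand{\modules}[1]{#1\text{-}\mathsf{mod}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gldim}{gldim}

\begin{document}

\title[Exact dimension formulas for period spaces]{Exact dimension formulas for period spaces via Euler characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huber and Kalck bounded the dimension of the period space of a mixed motive in terms of the extension groups between its simple subquotients. Granting the Period Conjecture, they obtained equality in two special cases. We replace their bound by a formula in the same invariants which is exact for every motive satisfying the conjecture, and we determine when the two agree.

Using Baker's theorem, we show that the new bound is attained unconditionally by generic Mixed Tate Motives with a linear quiver, of any length and with any relations. Under the Mumford--Tate form of Grothendieck's conjecture, the formula applied to the Hodge realisation gives the dimension for every motive over $\Qbar$.
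\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A period is the value of an integral
\[ \int_\sigma\omega \]
whose integrand and domain are given by algebraic data over $\Qbar$. The periods of a mixed motive $M$ over a field $F\subset\Qbar$ span a finite dimensional $F$-vector space $\Per\langle M\rangle\subset\C$. To count their linear relations is to compute its dimension.

For $1$-motives this problem was taken up by Huber and W\"ustholz \cite{HW} and completed by Huber and Kalck \cite{HK}. The main theorem of \cite{HK} is an upper bound valid for all motives. Under the Period Conjecture it is shown there to be an equality if the category generated by $M$ is hereditary, or if its quiver has no path of length $3$. In general the error can be arbitrarily large \cite[Example~3.7]{HK}. We give the exact formula, without any condition on the category or its quiver.

We need some notation. Let $\langle M\rangle$ be the category of subquotients of finite direct sums of copies of $M$. List its simple objects $M_1,\dots,M_n$ in order of non-increasing weight. Let $d_i$ be the $\Q$-dimension of the division algebra $\End(M_i)$, and let $m_i$ be the dimension of $\hsing(M_i)$ over it. We put
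\[ \epsilon(i,j)=\sum_{r\geq 1}(-1)^{r-1}\dim_\Q\Ext^r_{\langle M\rangle}(M_i,M_j), \]
a finite sum, and
\begin{equation}\label{eq:Delta}
\Delta(M)=\sum_{i=1}^n m_i^2d_i+\sum_{s\geq 1}\ \sum_{i_0<\dots<i_s}m_{i_0}m_{i_s}\,
\frac{\epsilon(i_0,i_1)\cdots\epsilon(i_{s-1},i_s)}{d_{i_1}\cdots d_{i_{s-1}}}.
\end{equation}

\begin{ThmIntro}\label{thm:A}
Every motive $M$ over $F$ satisfies
\[ \dim_F\Per\langle M\rangle\leq\Delta(M). \]
Equality holds if and only if the Period Conjecture holds for $M$.
\end{ThmIntro}

The comparison with \cite{HK} is best expressed with $n\times n$ matrices. Define
\[ E_r(i,j)=\frac{1}{d_j}\dim_\Q\Ext^r_{\langle M\rangle}(M_i,M_j),\qquad
\|X\|=\sum_{i,j}m_im_jd_j\,X(i,j). \]
Then our bound and that of Huber and Kalck are, respectively,
\begin{align*}
\Delta(M)&=\big\|(1-E_1+E_2-E_3+\cdots)^{-1}\big\|,\\
\Delta_{\HK}(M)&=\big\|(1-E_1)^{-1}-E_2-E_3-\cdots\big\|.
\end{align*}

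\begin{ThmIntro}\label{thm:B}
We have $\Delta(M)\leq\Delta_{\HK}(M)$, with equality if and only if
\begin{equation}\label{eq:crit}
E_3=E_1E_2=E_2E_1\qquad\text{and}\qquad E_2^2=E_1^2E_2.
\end{equation}
\end{ThmIntro}

\begin{CorIntro}
The estimate of Huber and Kalck is an equality if and only if $M$ satisfies both the Period Conjecture and \eqref{eq:crit}.
\end{CorIntro}

Huber and Kalck also give bounds which use only $E_1,\dots,E_r$. We improve these for each $r\geq 2$ in Theorem~\ref{thm:trunc}.

We turn to the role of the Period Conjecture. The unconditional equality in \cite{HK} concerns $1$-motives, where all paths have length at most $2$. The next result provides unconditional equality for arbitrary length and global dimension. Call a finite quiver \emph{linear} if its vertices are $0,\dots,n$ and every arrow leads from some vertex $s$ to $s+1$. Multiple arrows are allowed.

\begin{ThmIntro}\label{thm:C}
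Let $F$ be a number field and let $B$ be any quotient of the path algebra over $\Q$ of a linear quiver. There is a Mixed Tate Motive $M$ over $F$ such that $\langle M\rangle$ is equivalent to $\modules{B}$ and
\[ \dim_F\Per\langle M\rangle=\Delta(M)=\dim_\Q B. \]
The $\Qbar$-span of the periods of $M$ has the same dimension.
\end{ThmIntro}

In fact a Zariski generic choice of extension data works, see Theorem~\ref{thm:generic}. In Example~\ref{ex:comm} the period space has dimension exactly $\binom{n+3}{3}$, whereas $\Delta_{\HK}(M)=2^{n+2}-2n-2$.

Finally, \eqref{eq:Delta} also makes sense for a graded-polarisable mixed Hodge structure $V$, with the extension groups taken in $\langle V\rangle$. Let (G) be the assertion that the $\Qbar$-Zariski closure of the period isomorphism is its orbit under the Mumford--Tate group, see Definition~\ref{defn:G}.

\begin{ThmIntro}\label{thm:D}
Let $M$ be a motive over $\Qbar$ with Hodge realisation $V$. If $M$ satisfies \textup{(G)}, then $\dim_\Qbar\Per\langle M\rangle=\Delta(V)$.
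\end{ThmIntro}

\begin{remIntro}
We do not prove the Period Conjecture or (G) in general. Results of the form (G) for realisations of geometric origin were announced in December 2026 in \cite{OAIa,OAIb}; we rely on the accounts in \cite[Section~8.1]{Diaz} and \cite[Input~4.2]{Li}. Wherever they apply, Theorem~\ref{thm:D} gives the dimension with no conjecture left. We have checked neither their proofs nor their exact range, so we keep (G) as a hypothesis. Goel \cite{Goel} has announced Grothendieck's conjecture for all Mixed Tate Motives over number fields. This would contain the transcendence part of Theorem~\ref{thm:C}. None of our proofs uses these preprints.
\end{remIntro}

\subsection*{Methods and earlier work}
As in \cite{HK}, the task is to compute the dimension of the Nori algebra of $M$. Huber and Kalck present it as a quotient of the path algebra of a species and study the ideal of relations by the method of Bongartz \cite{Bongartz}. They note that the hereditary case was treated by H\"ormann.

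We work instead with minimal resolutions of the simple modules. Theorem~\ref{thm:A} then comes from the classical fact that the Cartan matrix and the Euler matrix are inverse to each other, see Eilenberg \cite{Eilenberg} or \cite[Theorem~3.1]{CKL}. Theorem~\ref{thm:B} needs a closer study of the syzygies. The idea of extracting inequalities from a truncated resolution goes back to Golod and Shafarevich \cite{GS}.

Theorem~\ref{thm:C} combines Baker's theorem with the shuffle relation and a dimension count. The closest earlier result known to us is due to Baldi, Binyamini and Urbanik \cite[Theorem~2.6]{BBU}. They use $G$-functions to exclude extra period relations of bounded degree, with coefficients in the field of definition, for a dense set of fibres of a family.

\subsection*{Structure of the paper}
The first three sections are pure algebra. Section~\ref{sec:back} fixes notation, Section~\ref{sec:syz} compares syzygies with extension groups, and Section~\ref{sec:dim} derives the dimension formulas. Theorems~\ref{thm:A} and~\ref{thm:B} are deduced in Section~\ref{sec:per}. We prove Theorem~\ref{thm:C} in Section~\ref{sec:MTM} and Theorem~\ref{thm:D} in Section~\ref{sec:hodge}.

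\section{Background on directed algebras}\label{sec:back}

\subsection{Notation and conventions}
Let $k$ be a field and $A$ a finite dimensional $k$-algebra. We write $\modules{A}$ for the category of finite dimensional left modules and refer to \cite{ARS} for standard facts.

Let $S_1,\dots,S_n$ be the simple modules and $P_1,\dots,P_n$ their projective covers. Put $d_i=\dim_k\End_A(S_i)$ and define $m_i$ by $\dim_kS_i=m_id_i$. Since $\Hom_A(A,S_i)=S_i$, we have
\begin{equation}\label{eq:decomp}
A\cong\bigoplus_{i=1}^nP_i^{m_i}.
\end{equation}
The multiplicity of $S_j$ as a composition factor of $X$ is denoted $[X:S_j]$. We call $j$ the \emph{index} of $S_j$.

The \emph{syzygy} $\Omega X$ is the kernel of the projective cover of $X$. The $r$-th term of the minimal projective resolution of $X$ is the projective cover of $\Omega^rX$. The functor $\Hom_A(-,S_j)$ kills the differentials of this resolution. Hence
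\begin{equation}\label{eq:shift}
\Ext_A^{a+b}(X,S_j)\cong\Ext^b_A(\Omega^aX,S_j)\qquad(a,b\geq 0).
\end{equation}

If $V$ is a faithful $A$-module, then $A$ embeds into a direct sum of copies of $V$. Therefore $\langle V\rangle=\modules{A}$.

\subsection{Directed algebras}
\begin{defn}
The algebra $A$ is \emph{directed} if its simple modules are numbered so that $\Ext^1_A(S_i,S_j)=0$ for $i\geq j$.
\end{defn}

Until the end of Section~\ref{sec:dim} we assume that $A$ is directed.

\begin{lemma}\label{lem:min}
Suppose that all composition factors of $X$ have index at least $j$. Then $\Ext^1_A(X,S_j)=0$ and $\dim_k\Hom_A(X,S_j)=d_j[X:S_j]$.
\end{lemma}
\begin{proof}
Both statements are clear for simple $X$. The first follows in general by induction on the length. It shows that $\Hom_A(-,S_j)$ is exact on the modules in question, which gives the second.
\end{proof}

\begin{cor}\label{cor:index}
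All composition factors of $\Omega^rS_i$ have index at least $i+r$. In particular $\Omega^rS_i=0$ for $r\geq n$.
\end{cor}
\begin{proof}
Apply the lemma to $P_l$ and the least index $j$ occurring in it. We get $j=l$ and $[P_l:S_l]=1$. So all indices in $\rad P_l$ exceed $l$. As $\Omega X$ lies in the radical of the projective cover of $X$, each application of $\Omega$ raises the least index.
\end{proof}

\section{Syzygies and higher extensions}\label{sec:syz}

\subsection{The matrices}
For $r\geq0$ we define $n\times n$ matrices by
\begin{gather*}
E_r(i,j)=\frac{1}{d_j}\dim_k\Ext^r_A(S_i,S_j),\\
Z_r(i,j)=[\Omega^rS_i:S_j],\qquad C(i,j)=[P_i:S_j].
\end{gather*}
Thus $E_0=Z_0=1$, and $C=1+Z_1$ is the Cartan matrix. By \eqref{eq:shift} with $b=0$,
\begin{equation}\label{eq:top}
\Omega^rS_i/\rad\Omega^rS_i\cong\bigoplus_jS_j^{E_r(i,j)}.
\end{equation}
By Corollary~\ref{cor:index}, the matrices $E_r$ and $Z_r$ are strictly upper triangular for $r\geq1$ and vanish for $r\geq n$. So all series of matrices below are finite sums. Inequalities between matrices are meant entry by entry.

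\begin{lemma}\label{lem:basic}
Let $r,a,b\geq0$.
\begin{enumerate}
\item $E_rC=Z_r+Z_{r+1}$.
\item $E_r\leq Z_r$, with equality if and only if all $\Omega^rS_i$ are semi-simple.
\item $Z_{a+b}\leq Z_aZ_b$.
\item If $E_a=Z_a$, then $E_{a+b}=E_aE_b$ and $Z_{a+b}=E_aZ_b$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:top} there is an exact sequence
\[ 0\to\Omega^{r+1}S_i\to\bigoplus_jP_j^{E_r(i,j)}\to\Omega^rS_i\to0. \]
Counting composition factors gives (1). Statement (2) is immediate from \eqref{eq:top}.

For (3), let $0\to X'\to X\to X''\to0$ be exact. The horseshoe lemma gives a projective resolution of $X$ whose $b$-th syzygy is an extension of $\Omega^bX''$ by $\Omega^bX'$. The minimal resolution is a direct summand of it, so
\[ [\Omega^bX:S_j]\leq[\Omega^bX':S_j]+[\Omega^bX'':S_j]. \]
Applying this along a composition series of $\Omega^aS_i$ proves (3).

In (4) we have $\Omega^aS_i\cong\bigoplus_lS_l^{E_a(i,l)}$. Apply $\Ext^b_A(-,S_j)$ and $\Omega^b$ to this isomorphism, and use \eqref{eq:shift}.
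\end{proof}

Parts (2) and (3) give, for all $l\geq1$,
\begin{equation}\label{eq:chain}
E_{2l}\leq Z_{2l}\leq Z_2^l,\qquad E_{2l+1}\leq Z_{2l+1}\leq Z_1Z_2^l.
\end{equation}
Adding these, we obtain
\begin{equation}\label{eq:pair}
E_{2l}+E_{2l+1}\leq CZ_2^l.
\end{equation}

\subsection{Semi-simple syzygies}
The dimensions of the extension groups detect whether the syzygies are semi-simple.

\begin{prop}\label{prop:ss}
We have $E_r=Z_r$ if and only if $E_{r+1}=E_rE_1$.
\end{prop}
\begin{proof}
One implication is Lemma~\ref{lem:basic}(4). Suppose $E_r\neq Z_r$. Then some $X=\Omega^rS_i$ has a non-zero radical $R$. Let $j$ be the least index occurring in $R$. By Lemma~\ref{lem:min}, we have $\Ext^1_A(R,S_j)=0$ and $\Hom_A(R,S_j)\neq0$. Every morphism $X\to S_j$ vanishes on $R$. So the long exact sequence reduces to
\[ 0\to\Hom_A(R,S_j)\to\Ext^1_A(X/R,S_j)\to\Ext^1_A(X,S_j)\to0. \]
By \eqref{eq:top}, the middle term has dimension $d_j\,(E_rE_1)(i,j)$. By \eqref{eq:shift}, the right term has dimension $d_j\,E_{r+1}(i,j)$. Hence $E_{r+1}(i,j)<(E_rE_1)(i,j)$.
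\end{proof}

\subsection{Truncated Euler matrices}
We put
\[ \chi_r=\sum_{s=0}^r(-1)^sE_s,\qquad \chi=\sum_{s\geq0}(-1)^sE_s,\qquad H=\chi_1^{-1}=(1-E_1)^{-1}. \]
These matrices are unipotent.

\begin{prop}\label{prop:euler}
For all $r\geq0$ we have
\begin{equation}\label{eq:tele}
\chi_rC=1+(-1)^rZ_{r+1}.
\end{equation}
In particular $C=\chi^{-1}$, and for odd $r$
\begin{equation}\label{eq:odd}
\chi_r^{-1}=C\sum_{t\geq0}Z_{r+1}^t.
\end{equation}
\end{prop}
\begin{proof}
The alternating sum of the identities in Lemma~\ref{lem:basic}(1) telescopes to \eqref{eq:tele}. For $r\geq n$ this reads $\chi C=1$. For odd $r$ it gives $\chi_r^{-1}=C(1-Z_{r+1})^{-1}$.
\end{proof}

\section{Dimension formulas for algebras}\label{sec:dim}

\subsection{The exact formula}
As in the introduction, let
\[ \|X\|=\sum_{i,j}m_im_jd_jX(i,j),\qquad
\epsilon(i,j)=\sum_{r\geq1}(-1)^{r-1}\dim_k\Ext_A^r(S_i,S_j). \]
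The form $\|\cdot\|$ is linear with positive coefficients. So $X\leq Y$ implies $\|X\|\leq\|Y\|$, with equality only for $X=Y$.

\begin{thm}\label{thm:exact}
For every directed algebra $A$,
\[ \dim_kA=\|\chi^{-1}\|=\sum_im_i^2d_i+\sum_{s\geq1}\ \sum_{i_0<\dots<i_s}m_{i_0}m_{i_s}
\frac{\epsilon(i_0,i_1)\cdots\epsilon(i_{s-1},i_s)}{d_{i_1}\cdots d_{i_{s-1}}}. \]
\end{thm}
\begin{proof}
By \eqref{eq:decomp} and Proposition~\ref{prop:euler},
\[ \dim_kA=\sum_{i,j}m_i[P_i:S_j]\dim_kS_j=\|C\|=\|\chi^{-1}\|. \]
The matrix $1-\chi$ is strictly upper triangular with entries $\epsilon(i,j)/d_j$. Now expand $\chi^{-1}=\sum_{s\geq0}(1-\chi)^s$.
\end{proof}

\begin{rem}\label{rem:dict}
The same expansion shows that $\|H\|$ is given by the formula of the theorem with $\dim_k\Ext^1_A(S_i,S_j)$ in place of $\epsilon(i,j)$. This is the sum over vertices and paths in \cite{HK}. Moreover,
\[ \|E_r\|=\sum_{i,j}m_im_j\dim_k\Ext^r_A(S_i,S_j). \]
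Hence the bounds of \cite[Corollary~3.6]{HK} are the numbers $\|H-E_2-\dots-E_r\|$. The main theorem there uses $r\geq n$.
\end{rem}

\subsection{Bounds from extensions of low degree}
For $r\geq1$ we define a matrix which depends only on $E_1,\dots,E_r$:
\[ U_r=\begin{cases}\chi_r^{-1}&r\text{ odd},\\ \chi_{r-1}^{-1}(1-E_r)&r\text{ even}.\end{cases} \]

\begin{thm}\label{thm:trunc}
For all $r\geq1$ we have $C\leq U_r\leq H-\sum_{s=2}^rE_s$, and hence
\[ \dim_kA\leq\|U_r\|\leq\Big\|H-\sum_{s=2}^rE_s\Big\|. \]
For odd $r$, the first inequality is an equality if and only if $\gldim A\leq r$. For even $r$, it is an equality if and only if $E_{r+1}=E_rE_1$.
\end{thm}
\begin{proof}
Let $r=2l-1$. By \eqref{eq:odd} we have $U_r\geq C\geq1$. Moreover, $U_r=C$ holds precisely when $Z_{r+1}=0$, that is, when all simple modules have projective dimension at most $r$. The case $r=1$ of \eqref{eq:odd} is
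\begin{equation}\label{eq:H}
H=\sum_{t\geq0}CZ_2^t.
\end{equation}
Using \eqref{eq:chain}, \eqref{eq:H} and \eqref{eq:pair} in turn, we find
\[ U_r=\sum_{t\geq 0}CZ_{2l}^t\leq\sum_{t\geq0}CZ_2^{lt}\leq H-\sum_{t=1}^{l-1}CZ_2^t\leq H-\sum_{s=2}^{r}E_s. \]

Let $r$ be even. By \eqref{eq:tele} we have $C=U_{r-1}(1-Z_r)$, so
\[ U_r-C=U_{r-1}(Z_r-E_r)\geq0. \]
This vanishes if and only if $Z_r=E_r$, and Proposition~\ref{prop:ss} gives the stated criterion. Finally $U_{r-1}\geq1$ implies $U_r\leq U_{r-1}-E_r$. So the upper bound follows from the odd case.
\end{proof}

\subsection{When the estimate of Huber and Kalck is sharp}

\begin{thm}\label{thm:sharp}
We have $\dim_kA=\|H-\sum_{r\geq2}E_r\|$ if and only if
\[ E_3=E_1E_2=E_2E_1\qquad\text{and}\qquad E_2^2=E_1^2E_2. \]
In this case $E_r=E_1^{r-2}E_2$ for all $r\geq2$.
\end{thm}
\begin{proof}
By \eqref{eq:H},
\[ H-\sum_{r\geq2}E_r-C=\sum_{l\geq1}\big(Z_2^l-E_{2l}\big)+\sum_{l\geq1}\big(Z_1Z_2^l-E_{2l+1}\big). \]
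Every bracket is non-negative by \eqref{eq:chain}.

Assume the equality of dimensions. Then every bracket vanishes. For $l=1$ this gives $E_2=Z_2$ and $E_3=Z_3=Z_1E_2$. By Lemma~\ref{lem:basic}(4) we also have $E_3=E_2E_1$ and $Z_3=E_2Z_1$. Thus $E_2$ commutes with $Z_1$, and so with $C$. The case $r=1$ of \eqref{eq:tele} now reads
\begin{equation}\label{eq:r1}
(1-E_1)C=1-E_2.
\end{equation}
As $C$ is invertible, $E_2$ commutes with $E_1$. Therefore $CE_2=E_2+E_3=(1+E_1)E_2$. Multiplying \eqref{eq:r1} on the right by $E_2$ yields
\[ (1-E_1^2)E_2=(1-E_2)E_2, \]
which is the last identity.

Conversely, assume the identities. Proposition~\ref{prop:ss} gives $E_2=Z_2$. So \eqref{eq:r1} holds, and $E_{r+2}=E_2E_r$ by Lemma~\ref{lem:basic}(4). The formula $E_r=E_1^{r-2}E_2$ is true for $r=2,3$. It passes from $r$ to $r+2$ because
\[ E_2E_1^{r-2}E_2=E_1^{r-2}E_2^2=E_1^rE_2. \]
Hence $H-\sum_{r\geq2}E_r=H(1-E_2)$. This equals $C$ by \eqref{eq:r1}.
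\end{proof}

\begin{rem}
In the two cases treated in \cite{HK}, all terms of the criterion vanish. This is clear for hereditary algebras. If the quiver has no path of length $3$, then $E_1^3=0$. As $Z_1\leq H-1=E_1+E_1^2$, we get $Z_1^3=0$, and we conclude with $E_r\leq Z_1^r$. The criterion also holds whenever $\rad(A)^2=0$, since then $E_r=E_1^r$.
\end{rem}

\section{Periods of motives}\label{sec:per}

We work in the setting of \cite[Section~5]{HK}. Let $F\subset\Qbar\subset\C$, and let $\MM$ be a $\Q$-linear abelian category of mixed motives over $F$, such as Nori motives \cite{HMS}, $1$-motives or Mixed Tate Motives. It has faithful exact realisations $\hsing$ and $\hdR$, with coefficients in $\Q$ and $F$, and a natural isomorphism
\[ \varpi\colon\hsing(M)\otimes_\Q\C\to\hdR(M)\otimes_F\C. \]
The \emph{period space} $\Per\langle M\rangle$ is the $F$-span of the entries of $\varpi$ with respect to a $\Q$-basis and an $F$-basis. The \emph{Nori algebra} $A(M)$ is the endomorphism algebra of the functor $\hsing|_{\langle M\rangle}$. We use three known facts.
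\begin{enumerate}
\item[(M1)] Simple motives are pure, and $\Ext^1_\MM(S,S')=0$ for simple $S,S'$ unless the weight of $S$ exceeds that of $S'$. See \cite[Chapter~10]{HMS} and the proof of \cite[Lemma~5.1]{HK}.
\item[(M2)] The algebra $A(M)$ is finite dimensional, and $\hsing$ induces an equivalence $\langle M\rangle\simeq\modules{A(M)}$. See \cite[Section~7.3]{HMS}.
\item[(M3)] We have $\dim_F\Per\langle M\rangle\leq\dim_\Q A(M)$, with equality if and only if the Period Conjecture holds for $M$. See \cite{Huber} and \cite[Definition/Theorem~5.4]{HK}.
\end{enumerate}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B} and of the Corollary]
By (M2), the simple $A(M)$-modules are the $\hsing(M_i)$. The numbers $d_i$, $m_i$ and the matrices $E_r$ of the introduction are those of $A(M)$. Since $\langle M\rangle$ is a full subcategory, its groups $\Ext^1$ inject into those of $\MM$. So $A(M)$ is directed by (M1).

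Theorem~\ref{thm:exact} gives
\begin{equation}\label{eq:nori}
\dim_\Q A(M)=\Delta(M),
\end{equation}
and Theorem~\ref{thm:A} follows from (M3). Theorem~\ref{thm:B} follows from Theorem~\ref{thm:trunc} for large $r$ and from Theorem~\ref{thm:sharp}. The Corollary states when both inequalities in $\dim_F\Per\langle M\rangle\leq\Delta(M)\leq\Delta_{\HK}(M)$ are equalities.
\end{proof}

In the same way, Theorem~\ref{thm:trunc} gives the following.

\begin{cor}
For every motive $M$ and every $r\geq1$ we have $\dim_F\Per\langle M\rangle\leq\|U_r\|$.
\end{cor}

\begin{ex}
The $1$-motive of \cite[Section~6.3]{HK} has the simple subquotients $\Q(0)$, a CM elliptic curve and $\Q(1)$. Here all $m_i$ are $1$ and $(d_1,d_2,d_3)=(1,2,1)$. The computations there give $\epsilon(1,2)=\epsilon(2,3)=2$ and $\epsilon(1,3)=-1$. We recover the value
\[ \Delta(M)=(1+2+1)+(2+2-1)+\frac{2\cdot2}{2}=9. \]
\end{ex}

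\section{Mixed Tate Motives}\label{sec:MTM}

\subsection{The category}
Let $F\subset\C$ be a number field. Fix a subspace $\Gamma\subset F^\times\otimes\Q$ of finite dimension $N$. Note that $N$ can be taken arbitrarily large. Deligne and Goncharov attach to $\Gamma$ a full subcategory $\MTM_{F,\Gamma}$ of the Mixed Tate Motives over $F$ which is closed under subquotients. We need the following facts from \cite[Sections~1 and~2]{DG}.
\begin{enumerate}
\item[(T1)] There is a graded fibre functor $\omega$, with $\omega(\Q(s))$ in degree $s$. It identifies $\MTM_{F,\Gamma}$ with the category of finite dimensional graded modules over a graded Lie algebra $\uu=\bigoplus_{s\geq1}\uu_s$ over $\Q$. This Lie algebra is free on homogeneous generators, finitely many in each degree. Its part $\uu_1$ is the dual $\Gamma^\vee$ of the space $\Gamma=\Ext^1(\Q(0),\Q(1))$ of Kummer extensions.
\item[(T2)] We have $\hdR=\omega\otimes F$. There is $\lambda\in\prod_s\uu_s\otimes\C$ such that, for all $M$,
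\[ \varpi\big(\hsing(M)\big)=\exp(\lambda)\,\tau\,\omega(M)\subset\omega(M)\otimes\C. \]
Here $\tau$ acts by $(\tpi)^s$ in degree $s$.
\end{enumerate}
In particular the functors $\omega$ and $\hsing$ are isomorphic, and the matrix of $\exp(\lambda)\tau$ in a basis of $\omega(M)$ is a period matrix of $M$.

We fix homogeneous free generators of $\uu$. Sending those of degree at least $2$ to zero maps $\exp(\lambda)$ to a series
\[ \sum_{m\geq0}p_m,\qquad p_m\in(\Gamma^\vee)^{\otimes m}\otimes\C,\quad p_0=1. \]
We view $p_m$ as a $\Qbar$-multilinear map $\Gamma_\Qbar^m\to\C$, where $\Gamma_\Qbar=\Gamma\otimes\Qbar$.

Our transcendence input is the transcendence of $\pi$ and Baker's theorem \cite[Theorem~2.1]{Baker}: logarithms of algebraic numbers which are linearly independent over $\Q$ are linearly independent over $\Qbar$.

\begin{lemma}\label{lem:diag}
For $m\geq1$ and $0\neq x\in\Gamma_\Qbar$ we have $p_m(x,\dots,x)\neq0$.
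\end{lemma}
\begin{proof}
Map the completed tensor algebra of $\Gamma^\vee\otimes\C$ to $\C[[t]]$ by $\xi\mapsto\xi(x)t$. All Lie brackets go to zero, so $\sum p_m$ goes to $\exp(p_1(x)t)$. Hence
\[ p_m(x,\dots,x)=\frac{p_1(x)^m}{m!}. \]
Choose a basis $\alpha_1,\dots,\alpha_N$ of $\Gamma$ consisting of elements of $F^\times$. The number $p_1(\alpha_j)$ is the off-diagonal period of the Kummer motive of $\alpha_j$. Up to sign, it therefore lies in $\log\alpha_j+\tpi\Q$. Thus the $p_1(\alpha_j)$ are logarithms of algebraic numbers. They are linearly independent over $\Q$ because the $\alpha_j$ are multiplicatively independent. By Baker's theorem, $p_1$ is injective on $\Gamma_\Qbar$.
\end{proof}

\subsection{Generic extension data}
Let $Q$ be a linear quiver with set of arrows $Q_1$. Let $q$ be the number of its paths, including the trivial paths $e_0,\dots,e_n$. We write a path as $\gamma=a_m\cdots a_1$, where $a_1$ is traversed first. Its starting vertex is denoted $s(\gamma)$.

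Consider the affine space $X=\Gamma_\Qbar^{Q_1}$ over $\Qbar$. For $\ell=(\ell_a)_{a\in Q_1}\in X$ we put
\[ f_\gamma(\ell)=(\tpi)^{s(\gamma)}\,p_m(\ell_{a_m},\dots,\ell_{a_1})\in\C. \]

\begin{prop}\label{prop:generic}
Assume $N\geq q$. The set of $\ell\in X$ for which the $q$ numbers $f_\gamma(\ell)$ are linearly independent over $\Qbar$ is Zariski open and dense. Its complement has codimension at least $N-q+1$.
\end{prop}
\begin{proof}
By multilinearity, all values of all $f_\gamma$ lie in one finite dimensional $\Qbar$-subspace $W\subset\C$. Each $f_\gamma\colon X\to W$ is a homogeneous polynomial map whose degree is the length of $\gamma$. Hence
\[ R=\Big\{(\ell,[c])\in X\times\PP^{q-1}\ \Big|\ \sum_\gamma c_\gamma f_\gamma(\ell)=0\Big\} \]
is a closed subvariety over $\Qbar$. The complement of the set in question is the image of $R$ in $X$, which is closed. It suffices to show that each non-empty fibre $R_c\subset X$ of $R\to\PP^{q-1}$ has dimension at most $\dim X-N$. Indeed, then $\dim R\leq\dim X-N+q-1$.

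Fix $c\neq0$. Let $\beta$ be a path of maximal length $m$ with $c_\beta\neq0$. If $m=0$, the equation of $R_c$ is $\sum_sc_{e_s}(\tpi)^s=0$. So $R_c$ is empty, because $\pi$ is transcendental.

Let $m\geq1$. Write $\sum_\gamma c_\gamma f_\gamma=g_0+\dots+g_m$ with $g_j$ homogeneous of degree $j$. Then $R_c$ is the part with $t\neq0$ of the projective variety
\[ Y=\Big\{[t:\ell]\in\PP(\Qbar\oplus X)\ \Big|\ \sum_{j=0}^mt^{m-j}g_j(\ell)=0\Big\}. \]
For $x\in\Gamma_\Qbar$, define $\ell(x)\in X$ by $\ell(x)_a=x$ if $a$ lies on $\beta$, and $\ell(x)_a=0$ otherwise. The only path of length $m$ whose arrows all lie on $\beta$ is $\beta$ itself. Therefore
\[ g_m(\ell(x))=c_\beta\,(\tpi)^{s(\beta)}\,p_m(x,\dots,x). \]
By Lemma~\ref{lem:diag} this is non-zero for $x\neq0$. So the points $[0:\ell(x)]$ form a linear subspace of dimension $N-1$ which is disjoint from $Y$. The ambient projective space has dimension $\dim X$. The projective dimension theorem gives $\dim Y+N-1<\dim X$, as required.
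\end{proof}

Now let $\ell\in\Gamma^{Q_1}$ be a rational point of $X$, and let $V$ be a finite dimensional module over the path algebra $\Q Q$. We place $e_sV$ in degree $s$. We let $\xi\in\uu_1$ act on $V$ by
\[ \sum_{a\in Q_1}\xi(\ell_a)\,a, \]
and the generators of higher degree by zero. By (T1) this defines a Mixed Tate Motive $M_\ell(V)$ with $\omega(M_\ell(V))=V$.

\begin{thm}\label{thm:generic}
Assume $N\geq q$, and let $\ell\in\Gamma^{Q_1}$ lie in the open set of Proposition~\ref{prop:generic}. Let $V$ be a finite dimensional $\Q Q$-module, let $B$ be the image of $\Q Q$ in $\End_\Q(V)$, and put $M=M_\ell(V)$. Then $A(M)\cong B$. Over every field between $\Q$ and $\Qbar$, the entries of the period matrix $\exp(\lambda)\tau$ of $M$ span a space of dimension
\[ \dim_\Q B=\Delta(M). \]
In particular, the Period Conjecture holds for $M$.
\end{thm}
\begin{proof}
Fix a vertex $s$. The numbers $f_a(\ell)=(\tpi)^sp_1(\ell_a)$, for the arrows $a$ starting at $s$, are linearly independent. Hence so are the corresponding $\ell_a$. Each of these arrows is therefore of the form $\big(\sum_b\xi(\ell_b)b\big)e_s$ for some $\xi\in\uu_1$.

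So $\Q Q$ is generated by the $e_s$ and the image of $\uu_1$. For $\Q Q$-modules, graded $\uu$-submodules and graded $\uu$-linear maps are thus the same as submodules and module maps. It follows that $\omega$ identifies $\langle M\rangle$ with $\langle V\rangle=\modules{B}$. As $\omega\cong\hsing$, we get $A(M)\cong B$. By \eqref{eq:nori}, $\dim_\Q B=\Delta(M)$.

By construction, $\exp(\lambda)\tau$ acts on $V\otimes\C$ as $\sum_\gamma f_\gamma(\ell)\gamma$. The entries of its matrix are the numbers $\sum_\gamma\phi(\gamma)f_\gamma(\ell)$, where $\phi\colon\Q Q\to\Q$ runs through the matrix coefficients of $V$. These $\phi$ span the dual space of $B$. By the choice of $\ell$, the map
\[ \Hom_\Q(\Q Q,\Qbar)\to\C,\qquad\phi\mapsto\sum_\gamma\phi(\gamma)f_\gamma(\ell) \]
is injective. This gives the dimension of the span. The last statement follows from (M3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
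Choose $\Gamma$ with $N\geq q$. The rational points are Zariski dense in $X$, so there is an $\ell$ as in Theorem~\ref{thm:generic}. Take $V=B$.
\end{proof}

\subsection{Examples}
In both examples, $Q$ has two arrows $a_s,b_s\colon s-1\to s$ for each $s=1,\dots,n$. All $m_i$ and $d_i$ are $1$. The motives are those of Theorem~\ref{thm:C}, so the statements on periods are unconditional.

\begin{ex}\label{ex:comm}
Let $n\geq1$, and let $B$ be given by the relations $a_{s+1}b_s=b_{s+1}a_s$. Its modules are the graded modules over a polynomial ring in two variables which are concentrated in degrees $0,\dots,n$. The Koszul complex gives minimal resolutions
\[ 0\to P_{s+2}\to P_{s+1}^2\to P_s\to S_s\to0, \]
where $P_t=0$ for $t>n$. Let $J$ be the matrix with $J(s,s+1)=1$ and all other entries zero. Then $E_1=2J$, $E_2=J^2$ and $\chi=(1-J)^2$. As $\|J^s\|=n+1-s$ for $s\leq n+1$, we obtain
\begin{align*}
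\dim_F\Per\langle M\rangle&=\sum_{s=0}^n(s+1)(n+1-s)=\binom{n+3}{3},\\
\Delta_{\HK}(M)&=\sum_{s=0}^n2^s(n+1-s)-(n-1)=2^{n+2}-2n-2.
\end{align*}
So the earlier bound can be exponentially too large already in global dimension $2$.
\end{ex}

\begin{ex}
Extension groups of arbitrarily high degree are needed in any exact formula. For $n\geq3$ define $B$ and $B'$ by the relations
\begin{align*}
B:&\quad a_{s+1}a_s\ \ (1\leq s\leq n-1),&&b_{s+1}b_s\ \ (2\leq s\leq n-2),\\
B':&\quad a_{s+1}a_s\ \ (1\leq s\leq n-2),&&b_{s+1}b_s\ \ (2\leq s\leq n-1).
\end{align*}
In both algebras, $\rad P_s$ is the direct sum of the left ideals generated by the arrows starting at $s$. The syzygy of the left ideal generated by an arrow $c$ is the direct sum of those generated by the arrows $c'$ for which $c'c$ is a relation. So $E_r(s,t)$ counts the paths of length $r$ from $s$ to $t$ in which any two consecutive arrows form a relation.

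For $r\geq2$ and $t=s+r$, this number is $2$ in both algebras if $s>0$ and $t<n$. It is $1$ in both if exactly one of these inequalities holds. The only difference is $E_n(0,n)$, which is $1$ for $B$ and $0$ for $B'$. Thus the two motives have the same $E_r$ for all $r<n$. By \eqref{eq:Delta}, the dimensions of their period spaces differ by $1$.
\end{ex}

\section{Mixed Hodge structures}\label{sec:hodge}

Let $M$ be a motive over $\Qbar$. Let $V$ be $\hsing(M)$ with its graded-polarisable mixed Hodge structure. The \emph{Mumford--Tate group} $G\subset\mathrm{GL}(V)$ is the Tannakian group over $\Q$ of the tensor category of mixed Hodge structures generated by $V$.

\begin{defn}\label{defn:G}
We say that $M$ satisfies (G) if the following two conditions hold.
\begin{enumerate}
\item Every polynomial over $\Qbar$ in the matrix entries which vanishes at $\varpi$ vanishes at $\varpi g$ for all $g\in G(\C)$.
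\item The field generated by the periods of $M$ has transcendence degree $\dim G$.
\end{enumerate}
\end{defn}

This hypothesis does not ask that Hodge classes be motivic.

\begin{lemma}\label{lem:hodge}
The $\C$-span of $G(\C)$ in $\End(V\otimes\C)$ has dimension $\Delta(V)$.
\end{lemma}
\begin{proof}
The span is a subalgebra which is stable under $\mathrm{Aut}(\C)$. So it is $A\otimes\C$ for a subalgebra $A\subset\End_\Q(V)$. A rational subspace of $V^m$ is a Hodge substructure if and only if it is stable under $G$, or equivalently under $A$. In the same way, morphisms of Hodge structures between subquotients are the $A$-linear maps. As $V$ is a faithful $A$-module, we have $\langle V\rangle=\modules{A}$, compatibly with the underlying vector spaces.

The simple objects are pure. Consider an extension $0\to S'\to T\to S\to0$ in $\langle V\rangle$ with $S,S'$ simple. If the weight of $S$ is less than that of $S'$, it is split by the weight filtration. If the weights agree, then $T$ is pure and polarisable, hence semi-simple. So $A$ is directed, and Theorem~\ref{thm:exact} gives $\dim_\Q A=\Delta(V)$.
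\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $\mathcal{Z}$ be the $\Qbar$-Zariski closure of $\varpi$ in the variety of isomorphisms $V\otimes\Qbar\to\hdR(M)$. It is irreducible, and remains so over $\C$. By Definition~\ref{defn:G}, it has dimension $\dim G$ and contains the closed subset $\varpi G(\C)$. Hence $\mathcal{Z}(\C)=\varpi G(\C)$.

The dimension of $\Per\langle M\rangle$ is the codimension, among all $\Qbar$-linear forms in the matrix entries, of those vanishing at $\varpi$. These are the forms vanishing on $\mathcal{Z}$. Since $\mathcal{Z}$ is defined over $\Qbar$, they span the space of complex linear forms vanishing on $\mathcal{Z}(\C)$. So $\dim_\Qbar\Per\langle M\rangle$ is the dimension of the $\C$-span of $\varpi G(\C)$. By Lemma~\ref{lem:hodge} this is $\Delta(V)$.
\end{proof}

\begin{cor}
If $M$ satisfies \textup{(G)}, then the Period Conjecture for $M$ is equivalent to the equality of integers $\Delta(M)=\Delta(V)$.
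\end{cor}
\begin{proof}
Combine Theorems~\ref{thm:A} and~\ref{thm:D}.
\end{proof}

\end{document}
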